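\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A linear equation on noncompact Hermitian manifolds]{A linear equation on nonpositively curved noncompact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elliptic proof of M.-C.~Lee's theorem on the existence of K\"ahler and K\"ahler-Einstein metrics on complete noncompact Hermitian manifolds of non-positive bisectional curvature. The second Ricci flow of the original proof is replaced by one linear equation for one function.
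\end{abstract}

\maketitle

\section{introduction}

Let $(M,g)$ be a connected Hermitian manifold of complex dimension $n$. Its first Ricci form $Ric(g)$ is closed, so $-Ric(g)$ is a K\"ahler metric as soon as it is positive definite. One would therefore like to know when negativity of $Ric(g)$ at a single point can be spread over the whole manifold. For compact K\"ahler manifolds of non-positive bisectional curvature, Liu \cite{Liu} did this with the K\"ahler-Ricci flow, adapting an argument of B\"ohm and Wilking \cite{BW}. Lee \cite{Lee1} treated compact Hermitian manifolds with the second Ricci flow of Streets and Tian \cite{ST}. He then proved the following noncompact version \cite[Theorems 1.2 and 8.1]{Lee2}. Here $Rm^L$, $Rm$ and $T$ are the Riemannian curvature, the Chern curvature and the Chern torsion.

\begin{thm}[Lee]\label{main}
Let $(M,g)$ be a complete noncompact Hermitian manifold such that
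\begin{equation}\label{bdd}
\sup_M\left(|Rm^L|+|Rm|+|T|\right)<\infty .
\end{equation}
Assume that the Chern bisectional curvature is non-positive and that $Ric(g)$ is negative definite at some point.
\begin{enumerate}
\item[(i)] $M$ carries a K\"ahler metric, possibly incomplete.
\item[(ii)] If $Ric(g)\le-\delta g$ outside a compact set for some $\delta>0$, then $M$ carries a complete K\"ahler metric $h$ with $Ric(h)=-h$. The curvature of $h$ and each of its covariant derivatives are bounded.
\end{enumerate}
\end{thm}

The proof in \cite{Lee2} constructs the second Ricci flow on $M$ and establishes Shi-type estimates of every order. It then shows, by a cutoff and rescaling argument, that a pinching condition on the full curvature tensor persists for a short time. A parabolic strong maximum principle gives (i), and a convergence theorem of Lott and Zhang \cite{LZ} for the K\"ahler-Ricci flow gives (ii).

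In this work we prove Theorem \ref{main} without any flow. The main point is that a conformal change, determined by a linear equation, already makes the first Ricci curvature negative. Write $\Delta=g^{k\bar l}\p_k\p_{\bar l}$.

\begin{thm}\label{linear}
Let $(M,g)$ be as in Theorem \ref{main}. For every sufficiently large constant $\lambda$, the bounded solution $\varphi$ of
\begin{equation}\label{eq}
\lambda\varphi-\Delta\varphi=-\tr_gRic(g)
\end{equation}
satisfies $-Cg\le Ric(e^{\varphi/n}g)<0$ for some $C>0$. Under the hypothesis of {\rm(ii)}, $Ric(e^{\varphi/n}g)\le-cg$ for some $c>0$.
\end{thm}

The reason is short. The closed form $\omega=-Ric(e^{\varphi/n}g)$ has trace $\lambda\varphi$, which is bounded independently of $\lambda$. Differentiating this trace twice, in suitable coordinates diagonalizing $\omega$ at a point, gives
$$
\Delta\omega_{1\bar1}=\lambda\omega_{1\bar1}+\sum_kR_{1\bar1k\bar k}\,(\lambda-\omega_{k\bar k}).
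$$
For large $\lambda$ the last sum is non-positive, up to a bounded multiple of the least eigenvalue of $\omega$. So the scalar maximum principle applies to that eigenvalue. This gives (i). For (ii) we use $\omega$ in the continuity method of Cheng and Yau \cite{CY}, where the same coordinates give the second order estimate.

No derivative of the curvature of $g$ is estimated. Besides standard linear elliptic theory \cite{GT}, we quote three general results: the existence of harmonic coordinates, H\"ormander's $L^2$ estimate, and the Evans-Krylov estimate with H\"older data. Each is applied only on a ball and is stated where it is used. The short-time existence theorem for the flow in \cite{Lee2} is neither used nor reproved.

Several of the ideas have earlier sources. Solving a traced equation and then studying the full complex Hessian goes back to Mok, Siu and Yau \cite{MSY} and to Ni and Tam \cite{NT}, who worked on K\"ahler manifolds of \emph{non-negative} bisectional curvature. The domination of the bisectional curvature by the Ricci curvature also underlies \cite{BW,Liu,Lee1,Lee2}. There it has to be propagated in time, whereas we need it only for $g$, where it is immediate. Our coordinates play the role of the torsion-twisted vector fields of Ustinovskiy \cite{U} and Lee. General existence results for Monge-Amp\`ere equations on complete Hermitian manifolds are due to Huang, Lee and Tam \cite{HLT} and to Yin \cite{Yin}. Given Theorem \ref{linear}, the existence of $h$ could also be deduced from \cite[Theorem 1.3]{HLT}, which rests on the Chern-Ricci flow. We give a direct argument, which also yields the curvature bounds.

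Section 2 fixes notation and introduces the coordinates. Section 3 contains the linear theory under \eqref{bdd}. In section 4 we prove Theorem \ref{linear} and hence (i). In sections 5 and 6 we prove (ii).

\section{Chern connection}

We identify Hermitian tensors with real $(1,1)$ forms. For a Hermitian metric $h$ we put $\Delta_h=h^{k\bar l}\p_k\p_{\bar l}$. This operator is applied only to functions, including components of tensors in a given chart. Norms without a subscript refer to $g$. The Chern connection of $g$ has coefficients $\Gamma_{ik}^l=g^{l\bar q}\p_ig_{k\bar q}$, torsion $T_{ik}^l=\Gamma_{ik}^l-\Gamma_{ki}^l$, and curvature
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\p_i\p_{\bar j}g_{k\bar l}+g^{p\bar q}\,\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar l}.
\end{equation}
The first Ricci curvature is $R_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}$, and we write
$$\rho=-Ric(g)=\ddb\log\det g .$$
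Non-positive bisectional curvature means that $R(X,\bar X,Y,\bar Y)\le0$ for all $X,Y\in T^{1,0}_qM$ and all $q\in M$. It implies $\rho\ge0$.

Torsion prevents the first derivatives of $g$ from all vanishing at a point, but those in one chosen direction can be made to vanish.

\begin{lma}\label{coord}
Let $e_1,\dots,e_n$ be a unitary basis of $T^{1,0}_qM$. There are holomorphic coordinates near $q$ such that, at $q$, we have $\p_k=e_k$ and
\begin{gather}
\p_1g_{k\bar l}=\p_{\bar1}g_{k\bar l}=0,\qquad \p_1\p_{\bar1}g_{k\bar l}=-R_{1\bar1k\bar l},\label{c1}\\
|\p g_{1\bar1}|^2+|\p\bar\p g_{1\bar1}|\le C_n\left(|Rm|+|T|^2\right).\label{c2}
\end{gather}
\end{lma}

\begin{proof}
Take coordinates $y$ centered at $q$ with $\p/\p y^k=e_k$ at $q$. Choose constants $S_{ik}^l=S_{ki}^l$ with $S_{1k}^l=\Gamma_{1k}^l(q)$, and put $z^l=y^l+\frac12S_{ik}^ly^iy^k$. In the coordinates $z$ the connection coefficients at $q$ are $\Gamma-S$. Hence $\p_1g_{k\bar l}=0$ and $\p_kg_{1\bar l}=T_{k1}^l$ at $q$. The rest follows from conjugation and \eqref{curv}.
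\end{proof}

A closed real $(1,1)$ form $\beta$ has local potentials, so
\begin{equation}\label{closed}
\p_1\beta_{k\bar1}=\p_k\beta_{1\bar1},\qquad \p_1\p_{\bar1}\beta_{k\bar l}=\p_k\p_{\bar l}\beta_{1\bar1}.
\end{equation}
Suppose that the basis $e_k$ diagonalizes $\beta$. Applying $\p_1\p_{\bar1}$ to $g^{k\bar l}\beta_{k\bar l}$ and using \eqref{c1} and \eqref{closed}, we find at $q$
\begin{equation}\label{bochner}
\p_1\p_{\bar1}\tr_g\beta=\Delta\beta_{1\bar1}+\sum_kR_{1\bar1k\bar k}\,\beta_{k\bar k}.
\end{equation}

\section{Linear theory under bounded curvature}

In this section $(M,g)$ is complete and noncompact and satisfies \eqref{bdd}. No sign condition is needed. Let $B_r\subset\mathbb C^n$ be the ball of radius $r$ about $0$, and let $g_e$ and $J_e$ be the standard metric and complex structure. We first construct charts of uniform size. The method is that of H\"ormander's proof of the Newlander-Nirenberg theorem \cite[\S5.7]{H}; see \cite{TY,WY} for the K\"ahler case.

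\begin{lma}\label{charts}
There is a constant $C$ such that for every $p\in M$ there is a local biholomorphism $\xi_p:B_1\to M$, not necessarily injective, with
$$\xi_p(0)=p,\qquad C^{-1}g_e\le\xi_p^*g\le Cg_e,\qquad \|\xi_p^*g\|_{C^{1/2}(B_1)}\le C .$$
\end{lma}

\begin{proof}
Since $Rm^L$ is bounded, $\exp_p$ is a local diffeomorphism on a ball of uniform radius. Pull back $g$ and the complex structure $J$ to this ball. By Jost and Karcher \cite{JK}, a smaller ball of uniform radius has harmonic coordinates in which $g$ is uniformly equivalent to $g_e$ and uniformly bounded in $C^1$. The Levi-Civita derivative of $J$ is bounded by $C_n|T|$, so $J$ is bounded in $C^1$ too. After a linear change, $(g,J)=(g_e,J_e)$ at the center. Now replace $g$ by $\e^{-2}g$ and dilate the coordinates by $\e^{-1}$. For fixed $\e$ this affects only the constant in the lemma. For small $\e$ we obtain smooth coordinates $x=(x^1,\dots,x^n)\in B_3$ in which
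$$\|g-g_e\|_{C^1}+\|J-J_e\|_{C^1}+\sup|Ric(g)|\le C\e ,$$
with $C$ independent of $p$ and $\e$. Below, $\p$ and $\bar\p$ refer to $J$.

The form $\theta=\ddb|x|^2$ involves only $J$ and its first derivatives. For small $\e$ it is therefore a K\"ahler metric close to the Euclidean one, and $-\log(9-|x|^2)$ is a plurisubharmonic exhaustion of $B_3$. On a K\"ahler manifold with such an exhaustion, H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{D} reads as follows: if a Hermitian holomorphic line bundle has curvature at least $\theta/2$, then every $\bar\p$-closed $L^2$ form $f$ of type $(n,1)$ with values in it equals $\bar\p w$ for some $w$ with $\|w\|_{L^2}^2\le2\|f\|_{L^2}^2$. We apply it to the anticanonical bundle with the metric $e^{-|x|^2}\det g$, whose curvature is $\theta+Ric(g)\ge\theta/2$. Forms of type $(n,1)$ with values in this bundle are ordinary $(0,1)$ forms. Since $|\bar\p x^j|\le C\e$, we obtain functions $w^j$ with
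$$\bar\p w^j=\bar\p x^j,\qquad\|w^j\|_{L^2(B_3)}\le C\e .$$

The functions $z^j=x^j-w^j$ are holomorphic, so $w^j$ is smooth and $\Delta w^j=\Delta x^j$. In the coordinates $x$, the operator $\Delta$ is real and uniformly elliptic, its leading coefficients are bounded in $C^1$, and its first order coefficients are $O(\e)$. Thus $|\Delta w^j|\le C\e$. The interior estimates \cite[Theorems 9.20 and 9.11]{GT} and Sobolev embedding give $\|w\|_{C^{1,1/2}(B_2)}\le C\e$. Fix $\e$ so small that $|Dw|\le1/4$ on $B_2$. Then $z-z(0)$ maps $(B_2,J)$ biholomorphically onto a domain containing $B_1$, and its inverse is bounded in $C^{1,1/2}(B_1)$. This inverse, followed by the map to $M$, is $\xi_p$.
\end{proof}

Let $C^{k,\gamma}(M)$ be the Banach space of functions with finite norm $\sup_p\|u\circ\xi_p\|_{C^{k,\gamma}(B_r)}$. We use the same notation for tensors. Any two radii $r,r'\in(0,1)$ give equivalent norms. Indeed, let $z\in B_r$ and $q=\xi_p(z)$. By the metric bounds and path lifting, on a ball of uniform radius about $z$ we have $\xi_p=\xi_q\circ F$ with $F$ holomorphic and valued in $B_{r'}$. Cauchy's estimates bound the derivatives of $F$.

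The next lemma is the maximum principle of \cite{CY}, stated for continuous functions.

\begin{lma}\label{max}
Let $f:M\to\mathbb R$ be continuous and bounded above, and let $\e>0$. There are a point $q$ and a smooth function $\eta$ near $q$ such that $f-\eta$ has a local maximum at $q$ and
$$f(q)>\sup f-\e,\qquad \left(|\p\eta|+|\p\bar\p\eta|\right)(q)\le C\e .$$
Here $C$ depends only on $(M,g)$.
\end{lma}

\begin{proof}
Choose $p$ with $f(p)>\sup f-\e$. The maximum of $f\circ\xi_p-4\e|z|^2$ on $\overline B_{1/2}$ is attained at an interior point $z_0$. Take $q=\xi_p(z_0)$ and $\eta=4\e|z|^2$.
\end{proof}

\begin{lma}\label{solve}
Let $\lambda>0$ and $0<\gamma\le1/2$. Let $h\in C^\gamma(M)$ be a smooth Hermitian metric uniformly equivalent to $g$. If $f$ is bounded and locally $C^\gamma$, then $\lambda u-\Delta_hu=f$ has a unique bounded $C^2$ solution, and $\lambda\sup|u|\le\sup|f|$. Moreover, $\lambda-\Delta_h:C^{2,\gamma}(M)\to C^\gamma(M)$ is an isomorphism.
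\end{lma}

\begin{proof}
Solve the equation with zero boundary values on smooth relatively compact domains exhausting $M$. The solutions satisfy $\lambda|u|\le\sup|f|$ by the maximum principle, and a subsequence converges by the interior Schauder estimates. Lemma \ref{max} gives uniqueness. The Schauder estimates in the charts $\xi_p$ give the last assertion.
\end{proof}

\section{Conformal change on nonpositively curved manifolds}

From now on $(M,g)$ is as in Theorem \ref{main}. Put $K=\sup_M\tr_g\rho$ and let $\lambda\ge K+1$. By Lemma \ref{solve}, equation \eqref{eq} has a unique bounded solution $\varphi$. It is smooth, and $\lambda|\varphi|\le K$. The closed form
$$\omega=\rho+\ddb\varphi=-Ric(e^{\varphi/n}g)$$
therefore satisfies
\begin{equation}\label{trace}
\tr_g\omega=\lambda\varphi\le K .
\end{equation}
In a chart $\xi_p$, the form $\omega$ has the bounded potential $\psi=\varphi+\log\det g$, and \eqref{trace} reads $\lambda\psi-\Delta\psi=\lambda\log\det g$. Lemma \ref{charts} and the Schauder estimates give
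\begin{equation}\label{holder}
\sup_p\|\psi\|_{C^{2,1/2}(B_{1/2})}<\infty,\qquad\text{and hence}\qquad\varphi,\ \omega\in C^{1/2}(M).
\end{equation}
Let $\mu$ and $\nu$ be the least eigenvalues of $\omega$ and $\rho$ with respect to $g$. Both are bounded and continuous. By hypothesis $\nu\ge0$ and $\nu\not\equiv0$.

\begin{lma}\label{key}
There is a constant $C_0$, independent of $\lambda$, with the following property. If $\eta$ is smooth near $q$ and $\mu-\eta$ has a local minimum at $q$, then at $q$
\begin{equation}\label{super}
\Delta\eta+\nu\le\lambda\mu+C_0\left(|\mu|+|\p\eta|\right).
\end{equation}
\end{lma}

\begin{proof}
Use Lemma \ref{coord} with a basis in which $\omega(q)$ is diagonal and $\omega_{1\bar1}(q)=\mu(q)$. At $q$ the numbers $a_k=-R_{1\bar1k\bar k}$ satisfy
$$a_k\ge0,\qquad \nu\le\sum_ka_k=\rho_{1\bar1}\le K .$$
By \eqref{trace}, each eigenvalue $\omega_{k\bar k}$ is at most $K+(n-1)|\mu|$. So $\omega_{k\bar k}-\lambda\le(n-1)|\mu|-1$. Since $\varphi_{1\bar1}=\mu-\sum_ka_k$, the identities \eqref{bochner} and \eqref{trace} give
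\begin{align*}
\Delta\omega_{1\bar1}&=\lambda\varphi_{1\bar1}+\sum_ka_k\omega_{k\bar k}
=\lambda\mu+\sum_ka_k(\omega_{k\bar k}-\lambda)\\
&\le\lambda\mu+(n-1)K|\mu|-\nu .
\end{align*}
Add a constant to $\eta$ so that $\eta(q)=\mu(q)$. Near $q$ we then have $\omega_{1\bar1}\ge\mu g_{1\bar1}\ge\eta g_{1\bar1}$, with equality at $q$. By \eqref{c2}, at $q$
$$\Delta\omega_{1\bar1}\ge\Delta(\eta g_{1\bar1})\ge\Delta\eta-C\left(|\mu|+|\p\eta|\right),$$
where $C$ depends only on $n$ and the bounds for $Rm$ and $T$. The two inequalities give \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear} and Theorem \ref{main}{\rm(i)}]
Fix $\lambda>\max\{K+1,C_0\}$. We have $\omega\le Cg$ by \eqref{holder}. Let $m=\inf_M\mu$. Lemma \ref{max} applied to $-\mu$, together with \eqref{super}, gives points $q_j$ with
\begin{equation}\label{seq}
\mu(q_j)\to m,\qquad 0\le\limsup_{j\to\infty}\nu(q_j)\le\lambda m+C_0|m| .
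\end{equation}
Since $\lambda>C_0$, it follows that $m\ge0$.

Next we show that $\mu>0$, using Hopf's barrier. If $\mu\equiv0$, then \eqref{super} with $\eta=0$ gives $\nu\equiv0$, which is false. Suppose that $\mu$ vanishes somewhere. Near a boundary point of its zero set we can choose a coordinate ball $\{|z|\le2r\}$ such that $\mu>0$ on $\{|z|<r\}$ and $\mu(z_0)=0$ for some $z_0$ with $|z_0|=r$. Let $\eta=\e e^{-N|z|^2}$ with $\e>0$. For $N$ large, independently of $\e$,
$$\Delta\eta>(\lambda+C_0)\eta+C_0|\p\eta|\qquad\text{on }\{r/2\le|z|\le2r\}.$$
For $\e$ small, $\mu-\eta$ is larger on the boundary of this annulus than its value $-\e e^{-Nr^2}$ at $z_0$. So it has a negative interior minimum. At that point $0\le\mu<\eta$, and the last display contradicts \eqref{super}. Thus $\omega>0$, and $\omega$ is a K\"ahler metric.

Finally, suppose that $\nu\ge\delta$ outside a compact set. If $m=0$, then $\nu(q_j)\to0$ by \eqref{seq}, so $q_j$ lies in that compact set for large $j$. This is impossible, because $\mu$ is continuous and positive while $\mu(q_j)\to0$. Hence $\omega\ge mg$ with $m>0$.
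\end{proof}

\begin{rem}
On a compact manifold, \eqref{eq} is solvable and $\mu$ attains its minimum, so section 3 is not needed. Sections 2 and 4 then prove the result of \cite{Lee1} that the canonical bundle is ample under the same sign conditions.
\end{rem}

\section{a priori estimates}

Assume now the hypothesis of (ii), and fix $\varphi$ and $\omega$ as above. For $t\in[0,1]$ put $\chi_t=(1-t)g+t\omega$. By Theorem \ref{linear}, $cg\le\chi_t\le Cg$ with $c>0$. We consider the equations
\begin{equation}\label{MA}
h=\chi_t+\ddb u>0,\qquad \log\frac{\det h}{\det g}=u+t\varphi .
\end{equation}
In this section $u$ is a smooth solution with $\sup_M(|u|+|\p\bar\p u|)<\infty$, and all constants are independent of $u$ and $t$. The first estimate is of Aubin-Yau type. As in \cite{PS,TW}, a convex function of $u$ absorbs an extra gradient term.

\begin{prop}\label{C2}
We have $|u|\le C$ and $C^{-1}g\le h\le Cg$.
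\end{prop}

\begin{proof}
By Lemma \ref{max}, there is a sequence of points along which $u\to\sup u$ and $h\le\chi_t+o(1)g$. There is another along which $u\to\inf u$ and $h\ge\chi_t-o(1)g$. So \eqref{MA} gives $|u|\le C$, and then
\begin{equation}\label{det}
C^{-1}\le\det h/\det g\le C .
\end{equation}

Write $h=(1-t)g+\beta$, where $\beta=t\omega+\ddb u$ is closed. Let $\Lambda$ be the largest eigenvalue of $\beta$ with respect to $g$. By \eqref{det} it is enough to bound $\Lambda$ from above. Let $A\ge1+2\sup|u|$ be a constant to be chosen, so that $A/2\le A-u\le2A$. Apply Lemma \ref{max} with $\e=1$ to
$$Q=\log\max\{\Lambda,1\}+\tfrac12(A-u)^2 ,$$
and let $q$ and $\eta$ be the resulting point and function. As $\sup Q\le Q(q)+1$, it suffices to bound $\Lambda(q)$. We may assume that $\Lambda(q)>8A^2$.

Use Lemma \ref{coord} with a basis in which $\beta(q)$ is diagonal and $\beta_{1\bar1}(q)=\Lambda(q)$. Put $b=\beta_{1\bar1}$ and $\tau=\tr_hg$. We compute at $q$, and until $A$ is fixed the constants do not depend on it. By \eqref{MA},
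$$\ddb\log\det h=\beta+(1-t)\rho\ge\beta .$$
By \eqref{c1} and \eqref{closed}, $\p_1h_{k\bar1}=\p_kb$ and $\p_1\p_{\bar1}h_{k\bar k}=\p_k\p_{\bar k}b-(1-t)R_{1\bar1k\bar k}$. Therefore
\begin{align*}
0\le\p_1\p_{\bar1}\log\det h
&=\sum_kh^{k\bar k}\p_1\p_{\bar1}h_{k\bar k}-\sum_{k,l}h^{k\bar k}h^{l\bar l}|\p_1h_{k\bar l}|^2\\
&\le\Delta_hb+C\tau-\frac{|\p b|_h^2}{b+1},
\end{align*}
where we kept only the terms with $l=1$ and used $h_{1\bar1}\le b+1$. Since $b\ge1$, this gives
\begin{equation}\label{logb}
\Delta_h\log b\ge-C\tau-b^{-1}|\p\log b|_h^2 .
\end{equation}

Let $\zeta=\eta+\log g_{1\bar1}$. By \eqref{c2} and the bounds on $\eta$, we have $|\p\zeta|_h^2+|\Delta_h\zeta|\le C\tau$. Since $b/g_{1\bar1}\le\Lambda$ near $q$, with equality at $q$, the function
$$G=\log b+\tfrac12(A-u)^2-\zeta$$
has a local maximum at $q$. From $\p G=0$ and $b>8A^2$ we get
$$b^{-1}|\p\log b|_h^2\le b^{-1}\left(8A^2|\p u|_h^2+C\tau\right)\le|\p u|_h^2+C\tau .$$
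Also $-\Delta_hu=\tr_h\chi_t-n\ge c\tau-n$. Together with \eqref{logb}, these give
\begin{align*}
0\ge\Delta_hG&=\Delta_h\log b+|\p u|_h^2-(A-u)\Delta_hu-\Delta_h\zeta\\
&\ge\left(\tfrac12cA-C\right)\tau-2nA .
\end{align*}
Fix $A$ so that $\frac12cA-C\ge1$. Then $\tau\le2nA$ at $q$, and by \eqref{det}
$$\Lambda(q)\le h_{1\bar1}\le\tau^{n-1}\det h/\det g\le C .$$
This completes the proof.
\end{proof}

\begin{prop}\label{C2a}
There is $\gamma\in(0,1/2]$, independent of $u$ and $t$, such that $\|u\|_{C^{2,\gamma}(M)}\le C$.
\end{prop}

\begin{proof}
We use the local Evans-Krylov estimate with H\"older data, in the following special case of \cite[Theorem 1.2]{TWWY}. Suppose that $u\in C^2(B_{1/2})$ solves $\log\det(\chi_{k\bar l}+u_{k\bar l})=f$, where $\chi$ is Hermitian and
$$L^{-1}g_e\le\chi+\ddb u\le Lg_e,\qquad \|u\|_{C^0}+\|\chi\|_{C^{1/2}}+\|f\|_{C^{1/2}}\le L .$$
Then $\|u\|_{C^{2,\gamma}(B_{1/4})}\le C$, where $\gamma>0$ and $C$ depend only on $n$ and $L$.

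In each chart $\xi_p$, Proposition \ref{C2} bounds $u$ and its Euclidean Laplacian, and hence its gradient on $B_{1/2}$. By Lemma \ref{charts} and \eqref{holder}, both $\chi_t$ and $f=u+t\varphi+\log\det g$ are then bounded in $C^{1/2}(B_{1/2})$. So the estimate applies with $L$ independent of $p$, $u$ and $t$.
\end{proof}

\section{Existence of the K\"ahler-Einstein metric}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $\gamma$ be as in Proposition \ref{C2a}. Let $I$ be the set of $t\in[0,1]$ for which \eqref{MA} has a solution in $C^{2,\gamma}(M)$. Such a solution is smooth by elliptic regularity, so section 5 applies to it. The function $u=0$ shows that $0\in I$.

By \eqref{holder}, the map
$$(t,u)\mapsto\log\frac{\det(\chi_t+\ddb u)}{\det g}-u-t\varphi$$
is $C^1$ from a neighborhood of any solution in $\mathbb R\times C^{2,\gamma}(M)$ to $C^\gamma(M)$. Its derivative in $u$ at the solution is $\Delta_h-1$, which is invertible by Lemma \ref{solve}. So $I$ is open. It is closed by Propositions \ref{C2} and \ref{C2a} and the Arzel\`a-Ascoli theorem, because their bounds pass to local $C^2$ limits. Hence $1\in I$.

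At $t=1$ the metric $h=\omega+\ddb u$ is K\"ahler. It is uniformly equivalent to $g$, and thus complete. In a chart $\xi_p$ it has the potential $\Psi=\psi+u$, and \eqref{MA} becomes
$$\log\det(\Psi_{k\bar l})=\Psi .$$
Applying $\ddb$ gives $Ric(h)=-h$.

The metric $g$ no longer appears in this equation. The equation is uniformly elliptic at $\Psi$, and $\Psi$ is bounded in $C^{2,\gamma}(B_{1/2})$ uniformly in $p$, by \eqref{holder} and Proposition \ref{C2a}. Differentiating it and applying the Schauder estimates repeatedly, we bound every derivative of $\Psi$ on $B_{1/4}$, uniformly in $p$. Therefore the curvature of $h$ and each of its covariant derivatives are bounded on $M$.
\end{proof}

\end{document}
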